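\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{center}
{\Large\bf Chern-Simons Couplings Determine Genus-One\\[3mm]
Fibrations of Calabi-Yau Threefolds}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ferrara, Minasian and Sagnotti showed that $M$ theory on a Calabi-Yau threefold can be dual to a circle reduction of six-dimensional supergravity only if the intersection form has a special structure. We prove the converse for $n_T\ge2$ tensor multiplets. A threefold whose rational intersection form has this structure is fibered in curves of genus one, and the tensor moduli are classes on the base. Unlike the criterion of Wilson, Oguiso and Koll\'ar, this requires no knowledge of the K\"ahler cone. Fibrations over bases of Picard number at least three are therefore detected by topology alone. For $n_T=0,1$ we find the exact additional condition and show that it cannot be omitted. In particular, we construct a threefold with $n_T=1$ couplings and no fibration of any kind. In the exceptional case where $c_2$ vanishes on the tensor moduli, the last step of the proof uses a recent abundance theorem.
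\end{abstract}

\section{Introduction}

Six-dimensional $N=1$ supergravity with $n_T$ tensor multiplets and $n_V$ Abelian vector multiplets \cite{rom} reduces on a circle to a five-dimensional theory whose vector sector is encoded in one cubic polynomial \cite{gst}. For $M$ theory on a Calabi-Yau (CY) threefold $X$, this polynomial is the intersection form of $X$ \cite{ccdf}. Comparing the two, Ferrara, Minasian and Sagnotti \cite{fms} found that a six-dimensional dual requires
\be
{\cal V}\ =\ z\,\eta_{rs}\,b^r b^s\ -\ b^r c_{r\,{\rm xy}}\,a^{\rm x}a^{\rm y}\ +\ {\cal U}(z,a)\ .
\label{fms}
\ee
Here $\eta$ has signature $(1,n_T)$, and $z$, $b^r$, $a^{\rm x}$ are associated with the circle, the tensors and the vectors. The cubic ${\cal U}$ includes the terms in $a^{\rm x}$ allowed in \cite{fms} and the one-loop terms computed later in \cite{bg}. We leave it arbitrary.

The elliptic threefolds used in $F$ theory \cite{vafa} all satisfy eq.~(\ref{fms}). In the opposite direction, the standard criterion is due to Wilson and Oguiso \cite{wo} and to Koll\'ar \cite{kollar}. It asks for a rational class $M$ with $M^3=0$ and $M^2\ne0$ that is {\it nef}, namely non-negative on every curve. This last condition is not a property of the intersection form. Searches for fibrations \cite{scans} and studies of decompactification limits \cite{klw} accordingly take the K\"ahler cone as an input. Equation (\ref{fms}) supplies many classes of cube zero, but does not say where they lie with respect to that cone.

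We shall see that this input is superfluous when $n_T\ge2$. By a genus-one fibration we mean a surjective morphism $\pi:X\to B$ with connected fibers onto a normal projective surface. No section is required \cite{bm}. We write $N^1(B)$ for the rational Cartier classes on $B$ modulo numerical equivalence, and $\rho(B)$ for its dimension. Suppose that the intersection form takes the form (\ref{fms}) in some rational coordinates on $H^2(X,\Q)$, and let $V=\{z=a^{\rm x}=0\}$ be the space of tensor moduli. Our results are the following.
\begin{itemize}
\item[(A)] {\it If $n_T\ge2$, there is a genus-one fibration $\pi:X\to B$ such that $V\subset\pi^*N^1(B)$ and $z$ is a positive multiple of the degree on the fiber.}
\item[(B)] {\it For any $n_T\ge0$, the conclusion of {\rm (A)} holds if and only if $z(E)\ge0$ for every irreducible surface $E\subset X$.}
\item[(C)] {\it For both $n_T=0$ and $n_T=1$ there are CY threefolds that satisfy eq.~{\rm(\ref{fms})} and have no genus-one fibration.}
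\end{itemize}
Statement (A) makes the necessary condition of \cite{fms} sufficient, and (C) shows that its range is optimal. For these bases, (A) answers in terms of the cohomology ring alone Donagi's question on a numerical characterization of elliptic threefolds \cite[Question 2]{kollar}. For $n_T=0$, statement (B) replaces nefness in the standard criterion with the weaker condition that $M^2\cdot E\ge0$ for all surfaces $E$.

The closest earlier work is that of Li \cite{li1,li2}, who proves that simply connected CY threefolds with a given cubic form and second Chern class form a bounded family. The cubics (\ref{fms}) with $n_T\ge2$ are singular along a real quadric. Li treats such cubics through the fixed and nef parts of classes of square zero, and fibrations arise in the course of his proofs. Both preliminary steps of our Section 2 have counterparts there. The sign of $z(E)$ is determined for $n_V=0$ in \cite[Section 1]{li1}, and pseudo-effectivity is obtained in \cite[Lemma 3.3]{li2}, by following the volume function across phase boundaries. The main theorems of those papers are finiteness statements. To our knowledge, the identification of $V$ with classes on a base, the criterion (B) and the $n_T=1$ example are new.

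Our proof produces nef classes, which must then be turned into a fibration. This last step is classical unless $c_2(X)$ vanishes on $V$. In that case we use the recent preprint \cite{oai}. A reader who prefers not to rely on it should add to (A) and (B) the hypothesis $c_2(X)|_V\ne0$. In an anomaly-free six-dimensional theory this is automatic for $n_T\ne9$.

The remaining sections are arranged as follows. In Section 2 we put eq.~(\ref{fms}) in an invariant form and reduce (A) to (B). In Section 3 we follow a ray from the K\"ahler cone towards a tensor class and show that the positive part of this class is nef. In Section 4 we reconstruct the base and complete the proof of (B). Section 5 contains the examples that prove (C), and Section 6 draws the consequences for six-dimensional duals.

\section{Tensor Multiplets and the Intersection Form}

In this section we extract the first positivity properties of the tensor moduli. A CY threefold is a smooth projective threefold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$, so that every class in $H^2(X,\Q)$ is a divisor class. We regard the product of two classes as a curve class, or equivalently as a linear form on $H^2$. The pseudo-effective cone is the closure of the cone of effective divisors, and its interior consists of the big classes. We fix a rational ample class $H$.

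On a smooth projective threefold, consider the form on divisor classes
\be
q_D(x,y)\ =\ D\cdot x\cdot y\ .
\ee
By the Hodge index theorem it has at most one positive eigenvalue if $D$ is nef or is an irreducible surface. If $D$ is ample, it is non-degenerate and Lorentzian. We shall use two elementary properties of a form $q$ with at most one positive eigenvalue.
\begin{itemize}
\item[(i)] If $q(u,u)>0$, then $q(u,x)^2\ge q(u,u)\,q(x,x)$ for all $x$. In particular $q\le0$ on $u^\perp$.
\item[(ii)] If $q(u,u)=0$ and $u\notin\ker q$, then $q\le0$ on $u^\perp$, and every null vector in $u^\perp$ is a multiple of $u$ modulo $\ker q$.
\end{itemize}

Let us call $V\subset H^2(X,\Q)$ a {\it tensor subspace} if there are a rational curve class $f\ne0$ and a form $\eta$ on $V$, of signature $(1,n_T)$ with $n_T=\dim V-1$, such that
\be
D\cdot D'\ =\ \eta(D,D')\,f\ ,\qquad f\cdot D\ =\ 0\qquad\quad(D,D'\in V)\ .
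\label{tensor}
\ee
Equation (\ref{fms}) implies eq.~(\ref{tensor}), with $z(x)=3f\cdot x$. Conversely, given eq.~(\ref{tensor}), define $z$ in this way and complete it to coordinates $(z,a^{\rm x})$ on a complement of $V$. For $b\in V$ and $u$ in the complement,
\be
(b+u)^3\ =\ z\,\eta(b,b)\ +\ 3\,b\cdot u^2\ +\ u^3\ .
\ee
Since $\eta$ is non-degenerate, the terms of $b\cdot u^2$ that contain $z$ can be removed by shifting $b$ by a linear function of $u$. This gives eq.~(\ref{fms}).

If $f\cdot H>0$, then $\eta$ is a positive multiple of $q_H|_V$. The condition on the signature is then automatic as soon as $\eta$ takes a positive value. In particular, for a genus-one fibration $\pi^*N^1(B)$ is a tensor subspace, with $f$ the class of the fiber. The fiber has non-negative intersection with every surface, and this proves the ``only if'' part of (B).

The threshold $n_T\ge2$ has a simple origin. For an irreducible surface $E$, the restriction of $q_E$ to $V$ is $(f\cdot E)\,\eta$. If $f\cdot E$ were negative, this form would have $n_T$ positive eigenvalues. Therefore, for $n_T\ge2$,
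\be
f\cdot E\ \ge\ 0\qquad\hbox{for every irreducible surface }E\subset X\ ,
\label{sign}
\ee
and (A) follows from (B).

From here to the end of Section 4 we assume eq.~(\ref{sign}) and let $n_T$ be arbitrary. The non-zero linear form $f$ is then non-negative on pseudo-effective classes and positive on big ones. We call $j\in V$ {\it timelike} if $\eta(j,j)>0$. By (i), a timelike class has $j\cdot H^2\ne0$, and we call it {\it future} if $j\cdot H^2>0$.

{\it A future timelike class $j$ is pseudo-effective and is not big.} The second assertion follows from $f\cdot j=0$. For the first, let $\mu:Y\to X$ be a birational morphism with $Y$ smooth and projective, and let $A,A'$ be real ample classes on $Y$. Since $\mu_*A$ is big,
\be
q_A(\mu^*j,\mu^*j)\ =\ \eta(j,j)\ f\cdot\mu_*A\ >\ 0\ .
\ee
By (i), the number $\mu^*j\cdot A\cdot A'$ never vanishes. Its sign is thus constant on the connected set of pairs $(A,A')$, and letting both classes tend to $\mu^*H$ shows that it is positive. By \cite[Theorem 2.2]{bdpp}, a class that is non-negative on all the curve classes $\mu_*(A\cdot A')$ is pseudo-effective.

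\section{Phase Transitions along a Tensor Ray}

In this section we fix a rational future timelike class $j$ and normalize $f$ so that $j^2=f$. We shall show that there are a rational {\it nef} class $P$ and an effective rational divisor $N$ such that
\be
j\ =\ P+N\ ,\qquad P\cdot N=0\ ,\qquad P^2\ne0\ ,\qquad P^3=0\ .
\label{zar}
\ee
On a surface this would be the Zariski decomposition. On a threefold the positive part of a class need not be nef, since it can be negative on curves that flop. We control these curves along the ray of big classes
\be
\alpha_t\ =\ j+tH\qquad(t>0)\ ,
\ee
which starts in the K\"ahler cone at large $t$ and might cross infinitely many phase boundaries as $t\to0$.

Two standard results describe this ray. The first is the divisorial Zariski decomposition $\alpha_t=P_t+N_t$ \cite[Chapter III, Section 1]{nak}. As $t$ decreases to zero, the effective divisors $N_t$ increase to a limit
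\be
N\ =\ \sum_i n_iE_i\qquad(n_i>0)\ ,
\ee
a finite sum of irreducible surfaces with linearly independent classes. We define $P=j-N=\lim P_t$.

The second is the existence and finiteness of minimal models \cite[Corollary 1.1.5]{bchm}. It applies because $K_X=0$ and a small multiple of a big class is represented by a klt boundary. The half-line $t>0$ is thus a locally finite union of closed intervals with the following property. For each interval there are birational morphisms $\mu:Y\to X$ and $\nu:Y\to X'$ of projective varieties, with $Y$ smooth and $X'$ $\Q$-factorial, such that
\be
\mu^*\alpha_t\ =\ A_t+Z_t\ ,\qquad A_t\ =\ \nu^*\nu_*\mu^*\alpha_t\ .
\label{model}
\ee
The class $A_t$ is nef and big, and $Z_t$ is effective and $\nu$-exceptional. Moreover $\mu_*A_t=P_t$, $\mu_*Z_t=N_t$, and $A_t^3$ is the volume of $\alpha_t$. The decomposition (\ref{model}) is unique up to pull-back to a blow-up of $Y$. Omitting $\mu^*$ and the subscript $t$, we may therefore define
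\be
v(t)=A^3\ ,\qquad G(t)=A^2\cdot H\ ,\qquad m(t)=A\cdot Z\cdot H\ .
\ee
These functions are non-negative and continuous, and they are polynomial on each interval. Since the volume is continuous and $j$ is not big, $v(t)\to0$ as $t\to0$.

The main point is that $m$ cannot stay away from zero. On a given interval let
\be
h\ =\ \frac{dA}{dt}\ =\ \nu^*\nu_*H\ ,\qquad U\ =\ h-H\ .
\ee
The divisor $U$ is $\nu$-exceptional, and it is effective by the negativity lemma \cite[Lemma 3.39]{km}. The product of a $\nu$-exceptional divisor with two classes pulled back from $X'$ vanishes, so that
\be
A^2\cdot Z\ =\ A^2\cdot U\ =\ A\cdot h\cdot Z\ =\ A\cdot h\cdot U\ =\ 0\ .
\label{orth}
\ee
It follows that
\be
v'\ =\ 3G\ ,\qquad G'\ =\ 2A\cdot H^2+2A\cdot U\cdot H\ \ge\ 0\ ,
\ee
and hence that
\be
v(t)\ \le\ 3t\,G(t)\ .
\label{vbound}
\ee
Equations (\ref{orth}) also give
\be
m\ =\ -A\cdot Z\cdot U\ ,\qquad -A\cdot U^2\ =\ A\cdot U\cdot H\ \le\ \tfrac12\,G'\ .
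\label{ubound}
\ee

The sign condition (\ref{sign}) now enters. Each term of
\be
A\cdot\alpha_t^2\ =\ f\cdot P_t\ +\ 2t\,A\cdot j\cdot H\ +\ t^2A\cdot H^2
\ee
is non-negative, because $P_t$ and $j$ are pseudo-effective while $A$ and $H$ are nef. By eqs.~(\ref{orth}) the left-hand side equals $v+A\cdot Z^2$, and thus
\be
-A\cdot Z^2\ \le\ v\ .
\label{zbound}
\ee
Both $Z$ and $U$ are $q_A$-orthogonal to $A$, and $q_A\le0$ on $A^\perp$ by (i). The Cauchy-Schwarz inequality, together with eqs.~(\ref{vbound}), (\ref{ubound}) and (\ref{zbound}), gives for $t\le1$
\be
m^2\ \le\ (A\cdot Z^2)(A\cdot U^2)\ \le\ \tfrac12\,v\,G'\ \le\ \tfrac32\,G(1)\ t\,G'(t)\ .
\ee
Since $G$ is continuous and non-negative, we obtain the estimate
\be
\int_0^1 m(t)^2\ \frac{dt}{t}\ \le\ \frac32\,G(1)^2\ ,
\label{key}
\ee
which does not depend on the number of phases. In particular, there is a sequence $t_k\to0$ with $m(t_k)\to0$.

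To see what $m$ measures, write
\be
R\ =\ \mu^*P_t-A\ =\ Z-\mu^*N_t\ .
\ee
This divisor is $\mu$-exceptional, and it is effective by the negativity lemma. The projection formula gives
\be
m\ =\ A\cdot N_t\cdot H+A\cdot R\cdot H\ =\ P_t\cdot N_t\cdot H\ -\ R^2\cdot H\ .
\ee
The two terms are non-negative, so both tend to zero along $t_k$:
\be
P\cdot N\cdot H\ =\ 0\ ,\qquad R^2\cdot H\ \to\ 0\ .
\label{limits}
\ee

The second of these relations implies that $P$ is nef. Suppose that $P\cdot C<0$ for an irreducible curve $C$. Blow up points until the transform of $C$ is smooth, and then blow up this transform. The resulting threefold $X_1$ contains a ruled surface $S$ over $C$, with fiber $r$, and its other exceptional surfaces $S_l$ lie over points of $X$. We may assume that each $Y$ has a morphism $p:Y\to X_1$ over $X$. Let
\be
R_1\ =\ p_*R\ =\ \sigma S+\sum_l\sigma_lS_l\qquad(\sigma,\sigma_l\ge0)\ .
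\ee
The divisor $R-p^*R_1$ is $p$-exceptional. It is thus $q_H$-orthogonal to both $H$ and $p^*R_1$, and (i) gives
\be
-R^2\cdot H\ \ge\ -R_1^2\cdot H\ =\ \sigma^2\,H\cdot C\ .
\ee
Hence $\sigma\to0$ along $t_k$. On the other hand, let $L$ be a fixed ample class on $X_1$. Since $A$ is nef and $S_l\cdot S\cdot L\ge0$,
\be
0\ \le\ A\cdot p^*S\cdot p^*L\ =\ (P_t-R_1)\cdot S\cdot L\ \le\ (P_t\cdot C)(r\cdot L)-\sigma\,S^2\cdot L\ .
\ee
The last expression tends to $(P\cdot C)(r\cdot L)<0$, a contradiction.

Thus $P$ is nef, and $P^3=0$ because $j$ is not big. Each linear form $P\cdot E_i$ is non-negative on the ample cone, and by the first of eqs.~(\ref{limits}) it vanishes at the interior point $H$. Therefore
\be
P\cdot E_i\ =\ 0\qquad\hbox{for all }i\ ,
\label{pe}
\ee
and in particular $P\cdot N=0$.

Next we show that $P^2\ne0$. From $f\cdot j=0$ and eq.~(\ref{sign}) it follows that
\be
f\cdot P\ =\ f\cdot E_i\ =\ 0\ .
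\label{fp}
\ee
Since $N_t$ is supported on the $E_i$, this gives $A\cdot j^2=f\cdot P_t=t\,f\cdot H$. Moreover $0\le A^2\cdot j\le A^2\cdot\alpha_t=v$. Property (i) for $q_A$ now yields
\be
v^2\ \ge\ (A^2\cdot j)^2\ \ge\ v\ t\,f\cdot H\ .
\ee
Together with eq.~(\ref{vbound}), this implies
\be
\tfrac13\,f\cdot H\ \le\ G(t)\ =\ P_t^2\cdot H+R^2\cdot H\ \le\ P_t^2\cdot H\ ,
\ee
so that $P^2\cdot H>0$ in the limit.

Finally, eq.~(\ref{pe}) shows that the coefficients $n_i$ solve the rational linear system
\be
\sum_l n_l\ E_l\cdot E_i\cdot H\ =\ j\cdot E_i\cdot H\ .
\ee
Its matrix is negative definite, since the $E_i$ are independent and are $q_H$-orthogonal to the positive vector $P$. Hence $N$ and $P$ are rational, and eq.~(\ref{zar}) is proved.

\section{Reconstruction of the Base}

In this section we show that the class $P$ can be adjoined to $V$, and that after enough such steps $V$ is spanned by nef classes. The base is then obtained from these classes.

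First, $P^2$ is a positive multiple of $f$. Let $x$ be a rational class with $P^2\cdot x>0$, and write $x=H_1-H_2$ with $H_1$ and $H_2$ ample. For large $s$,
\be
(sP+H_1)^3-3\,(sP+H_1)^2\cdot H_2\ =\ 3s^2\,P^2\cdot x+O(s)\ >\ 0\ .
\ee
By Siu's criterion \cite[Theorem 2.2.15]{laz}, this inequality implies that $sP+x$ is big. Using eq.~(\ref{fp}), we find $f\cdot x=f\cdot(sP+x)>0$. The linear form $f$ is therefore positive wherever $P^2$ is, and the two are proportional.

Now let $x\in V$. Both $P^2$ and $x^2$ are multiples of $f$, which annihilates $P$ and $x$. Thus $q_P$ vanishes on the span of $P$ and $x$, while $P\notin\ker q_P$. By (ii), $x-\lambda P\in\ker q_P$ for some $\lambda$, or equivalently
\be
P\cdot x\ =\ \lambda\,P^2\ .
\ee
This shows that $V+\Q P$ is again a tensor subspace, with the same $f$.

We may enlarge $V$ until it is maximal among the tensor subspaces with this $f$. It then contains both terms of the decomposition (\ref{zar}) of each of its future timelike classes. Furthermore, $P$ is timelike and $\eta(P,N)=0$.

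{\it A maximal $V$ is spanned by nef classes.} Let $V_0$ be the span of the nef classes in $V$, and let $P_0\in V_0$ be nef and timelike. If $V_0\ne V$, there is a non-zero $x\in V$ that is $\eta$-orthogonal to $V_0$. We may rescale it so that both classes $P_0\pm x$ are future timelike. Decompose
\be
P_0+x\ =\ P+N\ ,\qquad N\ =\ \delta+x\ ,\qquad\delta\ =\ P_0-P\ \in\ V_0\ .
\ee
Since $P$ is orthogonal to $N$ and to $x$, it is orthogonal to $\delta$. Moreover,
\be
\eta(\delta,\delta)\ =\ \eta(\delta,N)\ =\ \eta(P_0,N)\ \ge\ 0\ ,
\ee
where the inequality holds because $P_0\cdot N\cdot H\ge0$. In a Lorentzian space, a vector of non-negative norm orthogonal to a timelike vector vanishes. Thus $\delta=0$, and $x=N$ is effective. The same argument shows that $-x$ is effective, which is impossible.

The nef classes therefore form a cone with non-empty interior in $V\otimes\mathbb{R}$. Choose a rational basis $M_1,\dots,M_k$ in this interior, and let $M=\sum M_i$. Since $\eta\ge0$ on nef classes, each of these classes is timelike, so it has cube zero and non-zero square. We now use the following statement.
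\begin{itemize}
\item[(S)] {\it A rational nef class $M$ on a CY threefold with $M^3=0$ and $M^2\ne0$ is the pull-back of an ample class by a genus-one fibration.}
\end{itemize}
For $c_2\cdot M>0$ this is the theorem of Wilson and Oguiso \cite{wo}, see also \cite[Corollary 11]{kollar}. As $c_2$ is non-negative on nef classes \cite{miy}, this case covers $M$ and all the $M_i$ whenever $c_2|_V\ne0$. For $c_2\cdot M=0$ we use the main theorem of \cite{oai}. It states that, for a projective klt $\Q$-pair $(X,\Delta)$ with $K_X+\Delta$ pseudo-effective and a nef $\Q$-Cartier divisor $M$, the divisor $K_X+\Delta+M$ is numerically equivalent to a semiample one if it is nef. With $\Delta=0$ and $K_X=0$ this gives (S), since the image is a surface and the general fiber has genus one by adjunction.

Let $\pi:X\to B$ be the fibration defined by $M$. Every curve contracted by $\pi$ has degree zero on each $M_i$. The fibration defined by $M_i$ thus factors through $\pi$, and $M_i\in\pi^*N^1(B)$. The class $M^2$ is a positive multiple both of $f$ and of the fiber. Since $V$ is maximal, we conclude that
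\be
V\ =\ \pi^*N^1(B)\ .
\label{base}
\ee
The original tensor subspace is contained in this one, and the proof of (B), and hence of (A), is complete.

\section{Examples with Fewer Tensor Multiplets}

We now prove (C) by exhibiting threefolds on which eq.~(\ref{sign}) fails. A third example shows that the coordinates in eq.~(\ref{fms}) must be rational.

\medskip\noindent{\it A model with $n_T=0$}\medskip

Let $X$ be a general complete intersection of bidegrees $(1,1)$ and $(1,4)$ in $\PP^1\times\PP^4$. By the Lefschetz theorem, $H^2$ is spanned by the hyperplane classes $F$ of $\PP^1$ and $L$ of $\PP^4$, and
\be
(bL+yF)^3\ =\ z\,b^2\ ,\qquad z\ =\ 5b+12y\ .
\ee
This is eq.~(\ref{fms}) with $n_T=n_V=0$. The projection to $\PP^4$ contracts sixteen curves, so the nef cone is spanned by $F$ and $L$. Its only ray of cube zero is that of $F$. Since $F^2=0$, there is no genus-one fibration.

\medskip\noindent{\it A model with $n_T=1$}\medskip

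Group the coordinates of $\PP^7$ into four pairs $x_1,\dots,x_4\in\mathbb{C}^2$. For $i=1,2,3$, let $\ell_i$ be the line on which only $x_i$ is non-zero. Writing $(x_ix_k)$ for a general bilinear form, chosen independently at each occurrence, consider the quadrics
\begin{align}
Q_1&=(x_2x_3)+(x_2x_4)+(x_3x_4)+(x_4x_4)\ ,\nonumber\\
Q_2&=(x_1x_3)+(x_1x_4)+(x_3x_4)+(x_4x_4)\ ,\\
Q_3&=(x_1x_2)+(x_1x_4)+(x_2x_4)+(x_4x_4)\ ,\nonumber
\end{align}
and a general quadric $Q_4$ through the three lines. All four contain the lines, and $Q_i$ is singular along $\ell_i$ for $i\le3$.

Let $W$ be the blow-up of $\PP^7$ along the lines, with hyperplane class $L$ and exceptional divisors $E_i\simeq\ell_i\times\PP^5$. The strict transform $\tilde Q_4$ has class $D=2L-E_1-E_2-E_3$, and the other $\tilde Q_i$ have classes $D-E_i$. The four classes add up to $-K_W=8L-5\sum E_i$. We define
\be
T\ =\ \tilde Q_1\cap\tilde Q_2\cap\tilde Q_3\ ,\qquad X\ =\ T\cap\tilde Q_4\ .
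\ee

To check smoothness, let $e_i$ be the equation of $E_i$ and write
\be
x_1=e_2e_3\,y_1\ ,\quad x_2=e_1e_3\,y_2\ ,\quad x_3=e_1e_2\,y_3\ ,\quad x_4=e_1e_2e_3\,y_4\ .
\ee
For instance,
\be
\tilde Q_1\ =\ (y_2y_3)+e_3\,(y_2y_4)+e_2\,(y_3y_4)+e_2e_3\,(y_4y_4)\ .
\ee
Let $\Pi_{ik}$ be the strict transform of the span of $\ell_i$ and $\ell_k$. These are three disjoint $\PP^1$-bundles over $\ell_i\times\ell_k$. The first is $\Pi_{12}=\{y_3=y_4=0\}$, and on it $y_1$, $y_2$ and $e_3$ are non-zero. The base locus of the system of $\tilde Q_1$ is $\Pi_{12}\cup\Pi_{13}$, and similarly for $\tilde Q_2$ and $\tilde Q_3$. The system $|D|$ is free, since the ideal sheaf of the lines is generated by quadrics.

Along $\Pi_{12}$, after setting $e_3=1$,
\be
d\tilde Q_1=(y_2\,dy_3)+(y_2\,dy_4)\ ,\qquad d\tilde Q_2=(y_1\,dy_3)+(y_1\,dy_4)\ .
\ee
As $y_2$ and $y_1$ vary, these covectors fill two planes in the four-dimensional span of $dy_3$ and $dy_4$. For general coefficients the planes are complementary, so the covectors are independent everywhere on $\Pi_{12}$. The other $\Pi_{ik}$ are treated in the same way. Bertini's theorem now shows that $T$ and $X$ are smooth, and $K_X$ is trivial by adjunction.

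Next we compute $b_2(X)$. A subset cut out by $c$ ample divisors in a smooth projective $n$-fold has the same rational cohomology as the ambient space in degrees below $n-c$. We apply this to $\bar T=Q_1\cap Q_2\cap Q_3\subset\PP^7$ and to $T_i=T\cap E_i$. The latter is cut out by two divisors of bidegree $(1,1)$ in the product of $\ell_i$ with a smooth quadric fourfold. Thus
\be
(b_0,b_1,b_2,b_3)(\bar T)=(1,0,1,0)\ ,\qquad(b_0,b_1,b_2)(T_i)=(1,0,2)\ .
\ee
The map $T\to\bar T$ replaces each $\ell_i$ with $T_i$, and gives the exact sequence
\be
H^k(\bar T)\ \to\ H^k(T)\oplus\bigoplus_iH^k(\ell_i)\ \to\ \bigoplus_iH^k(T_i)\ \to\ H^{k+1}(\bar T)\ .
\ee
It follows that $(b_0,b_1,b_2)(T)=(1,0,4)$.

To pass from $T$ to $X$, we need the curves $C\subset W$ with $D\cdot C=0$. Such a curve has $L\cdot C>0$, since $D$ is ample on the fibers of $W\to\PP^7$. Then $(L-\sum E_i)\cdot C=-L\cdot C<0$, so $y_4$ vanishes on $C$. Moreover $\sum_i(L-E_i)\cdot C=L\cdot C>0$, and we may assume that $(L-E_3)\cdot C>0$. Then $(L-E_1-E_2)\cdot C<0$, so $y_3$ also vanishes on $C$. On $\Pi_{12}$ the class $D$ is the pull-back of ${\cal O}(1,1)$, and therefore $C$ is a ruling.

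The morphism defined by $|D|$ thus has fibers of dimension at most one, and the non-trivial ones lie over a set of dimension at most two. Its restriction to the fourfold $T$ is semismall. For a smooth divisor in such a system, the hyperplane theorem holds as in the ample case \cite[Proposition 2.1.5]{dcm}. Hence $(b_0,b_1,b_2)(X)=(1,0,4)$.

On $E_i=\PP^1\times\PP^5$ the classes $L$ and $E_i$ restrict to $(1,0)$ and $(1,-1)$, and $X$ is cut out by divisors of bidegrees $(0,2)$, $(1,1)$, $(1,1)$, $(1,1)$. The intersection numbers on $X$ are therefore
\be
L^3=16\ ,\qquad L^2\cdot E_i=0\ ,\qquad L\cdot E_i^2=-2\ ,\qquad E_i^3=2\ ,
\label{numbers}
\ee
with $E_i\cdot E_k=0$ for $i\ne k$. The four classes are independent, so they span $H^2(X,\Q)$ and $X$ is a CY threefold. Now let
\be
F\ =\ L+2E_1+2E_2\ ,\qquad F'\ =\ L+2E_1+2E_3\ ,\qquad f\ =\ F\cdot F'\ .
\ee
Equations (\ref{numbers}) give
\be
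F^2=F'^{\,2}=0\ ,\qquad f\cdot(L,E_1,E_2,E_3)\ =\ (8,0,-4,-4)\ .
\ee
Thus $F$ and $F'$ span a tensor subspace, and the intersection form is of the type (\ref{fms}) with $n_T=n_V=1$. Neither $f$ nor $-f$ satisfies eq.~(\ref{sign}).

It remains to examine the nef cone. The threefold $X$ contains curves in the fibers of $E_i\to\ell_i$. It also contains two rulings of each $\Pi_{ik}$, lying over the common zeros of two forms of bidegree $(1,1)$, and these have degree one on $L$, $E_i$ and $E_k$. A nef class $sL-\sum u_iE_i$ must therefore satisfy
\be
u_i\ge0\ ,\qquad u_i+u_k\le s\quad(i\ne k)\ .
\ee
These inequalities imply $\sum u_i^2\le s^2$ and $\sum u_i^3\le s^3$, so that
\be
\Bigl(sL-\sum_iu_iE_i\Bigr)^3\ =\ 16s^3-6s\sum_iu_i^2-2\sum_iu_i^3\ \ge\ 8s^3\ .
\ee
Every non-zero nef class is big. Hence $X$ has no fibration over a surface or over a curve, and (C) is proved.

\medskip\noindent{\it The $Z_3$ orbifold}\medskip

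Let $X$ be the crepant resolution of $T^6/Z_3$. Its real untwisted classes are Hermitian $3\times3$ matrices. Their product with the exceptional divisors vanishes, and their cubic form is a multiple of the determinant. The matrices that annihilate a given complex line satisfy eq.~(\ref{tensor}) over the reals, with $n_T=3$, and $f$ is given by evaluation on that line. This produces uncountably many rays $f$, while the class of a fiber is rational. The conclusion of (A) thus fails for real coordinates. Physically, the tensor charges must form a sublattice of the charge lattice.

\section{Six-Dimensional Interpretation}

In this section we collect the consequences of (A). Call a genus-one fibration {\it maximal} if it does not factor through another one with a larger base. Every fibration factors through a maximal one, and
\be
\left\{\begin{array}{c}\hbox{maximal genus-one fibrations}\\ \hbox{with }\rho(B)\ge3\end{array}\right\}
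\ \longleftrightarrow\
\left\{\begin{array}{c}\hbox{maximal tensor subspaces}\\ \hbox{with }n_T\ge2\end{array}\right\}
\label{bij}
\ee
is a bijection, with $V=\pi^*N^1(B)$ and $\rho(B)=n_T+1$. Indeed, every maximal tensor subspace is of this form by eq.~(\ref{base}). Moreover, $\pi$ contracts precisely the curves orthogonal to $\pi^*N^1(B)$. By the rigidity lemma, $\pi^*N^1(B)\subset\pi'^*N^1(B')$ therefore holds if and only if $\pi$ factors through $\pi'$.

The right-hand side of eq.~(\ref{bij}) depends only on the rational cubic form. Any isomorphism between the rational intersection forms of two CY threefolds thus matches their maximal fibrations with $\rho(B)\ge3$, preserving $\rho(B)$ and the ray of the fiber. In particular, {\it a CY threefold homeomorphic to one that is fibered over a base with $\rho(B)\ge3$ is itself so fibered}. For these bases, this strengthens the deformation invariance proved in \cite{wo,kollar}.

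Genus-one fibered CY threefolds form a bounded family \cite{fhs}. Combining this with (A), we see that only finitely many integral cubics of the type (\ref{fms}) with $n_T\ge2$ are intersection forms of CY threefolds, up to a change of integral basis. No restriction on $n_T$, $n_V$, $c_{r\,\rm xy}$ or ${\cal U}$ is needed.

The gauge kinetic matrix $b^rc_{r\,\rm xy}$ of the six-dimensional theory can change sign as the tensor moduli vary \cite{fms}. We have made no assumption about it, and its positivity is in fact a consequence of (A). Take $V$ maximal, and let $b\in V$ be the pull-back of an ample class. A class $u$ along the directions $a^{\rm x}$ has $z(u)=0$, so it is $q_b$-orthogonal to the null vector $b$. By (ii),
\be
b^rc_{r\,\rm xy}\,u^{\rm x}u^{\rm y}\ =\ -3\,b\cdot u^2\ \ge\ 0\ .
\ee
The kinetic matrix is thus positive semi-definite on an open cone of tensor moduli. For the same $b$, the classes $H+sb$ are K\"ahler for all $s>0$. At fixed total volume the fiber shrinks like $s^{-2/3}$, so the $F$-theory limit is reached within the K\"ahler cone of $X$ itself.

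The restriction of $c_2(X)$ to $V$ is proportional to the gravitational Green-Schwarz coupling \cite{bg}, whose norm is $9-n_T$ in an anomaly-free theory \cite{kmt}. It can therefore vanish only for $n_T=9$, as it does in the $(11,11)$ model of \cite{fms}. Only such theories require the second case of (S).

Two questions remain open. We have determined the ray of the fiber but not its normalization, so our criterion does not decide whether the fibration has a section. In addition, the $n_T=1$ example concerns one K\"ahler cone, and we do not know whether every threefold with $n_T=1$ couplings becomes genus-one fibered after flops.

\end{document}
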